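\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{geometry}

\newcommand{\ML}{\mathscr{M\!L}}
\newcommand{\Curr}{\mathscr{C}}
\newcommand{\Geod}{\mathcal{G}}
\newcommand{\Liou}{\mathcal{L}}
\newcommand{\HH}{\mathbb{H}^2}
\newcommand{\pa}{\partial}
\DeclareMathOperator{\Map}{Mod}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\inte}{int}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{mainprop}[maintheorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Ergodic measures on geodesic currents]{A short proof of the classification of ergodic \\ invariant measures on geodesic currents}
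\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Erlandsson and Mondello classified the locally finite ergodic measures for the action of the mapping class group on the geodesic currents of a compact surface, starting from the theorem of Lindenstrauss--Mirzakhani and Hamenst\"adt on measured laminations. We give a short proof from the same starting point. The restriction of a current to the geodesics that cross its support has a closed and discrete orbit, so an ergodic measure sees only one such orbit. Exchanging this part of the current for the boundary of its hull produces a measure on measured laminations, to which the earlier theorem is applied once. The description of orbit closures follows along the way.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting}
Fix a compact, connected, oriented hyperbolic surface $S$ whose boundary is geodesic or empty. Write $\pi=\pi_1(S)$, regard the universal cover $\tilde S$ as a convex subset of $\HH$, and let $\Geod$ be the space of complete unoriented geodesics contained in $\tilde S$. The $\pi$-invariant Radon measures on $\Geod$, with the weak$^\star$-topology, form the space $\Curr(S)$ of geodesic currents. It contains the space $\ML(S)$ of measured laminations, in which we allow boundary curves as leaves. Both spaces are acted on by the group $\Map(S)$ of orientation-preserving mapping classes that preserve each boundary component.

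The purpose of this note is a short proof of the classification, due to Erlandsson--Mondello \cite{EM}, of the locally finite $\Map(S)$-invariant ergodic measures on $\Curr(S)$.

\subsection{Motivation}
Invariant measures on $\Curr(S)$ arise as limits in curve counting problems, see \cite{ES}. Those that live on $\ML(S)$ were classified by Lindenstrauss--Mirzakhani \cite{LM} and Hamenst\"adt \cite{Ham}. The passage from $\ML(S)$ to $\Curr(S)$ in \cite{EM} goes through a detailed structure theory of currents. We show that a few elementary facts about crossing geodesics are enough.

\subsection{Notational conventions}
We use geodesic representatives throughout. A \emph{subsurface} $R$ is a union of components of the complement in $\inte S$ of finitely many disjoint simple closed geodesics. It is open, and it may be empty or disconnected. Its frontier $\pa R$ is a union of simple closed geodesics. With this convention, objects called isotopically disjoint in \cite{EM} are disjoint.

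We write $\ML_0(R)$ for the set of measured laminations contained in $R$. Its \emph{Thurston measure} is the product of the Thurston measures of the components of $R$. For a pair of pants, and for $R=\emptyset$, this is the unit mass at $0$. Measures are Borel, and ergodic measures are understood to be non-zero. The next two definitions come from \cite{EM}.

\begin{defi}[A-laminational currents and hulls]
A current $\alpha$ is \emph{a-laminational} if no connected component of its support in $S$ is a lamination, and no simple closed geodesic $\gamma$ with $\iota(\gamma,\alpha)=0$ has positive weight in $\alpha$. Its \emph{hull} is the smallest subsurface containing $\alpha$-almost every geodesic.
\end{defi}

\begin{defi}[Complete pairs and subsurface measures]
Let $c=\Gamma+\alpha$, where $\Gamma$ is a weighted simple multi-curve with support $C$ and $\alpha$ is a-laminational with hull $A$. Either summand may be zero. If $R$ is a subsurface, then $(R,c)$ is a \emph{complete pair} when $R$, $C$, $A$ are pairwise disjoint and $\pa R\subset\pa S\cup C\cup\pa A$. In that case $m^{(R,c)}$ denotes the image of the Thurston measure of $\ML_0(R)$ under $\lambda\mapsto\lambda+c$, and $m^{[R,c]}$ denotes the sum of the distinct $\Map(S)$-translates of $m^{(R,c)}$.
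\end{defi}

\subsection{Invariant measures and orbit closures in $\ML$}
As in \cite{EM}, we take the theory of measured laminations as known. We use the following statements, and we do not reprove them.

\begin{thm}[Dynamics on $\ML$]\label{thm:ML}
For every surface $S$ as above, the following hold.
\begin{itemize}
\item[(a)] (\cite{Mas}) The Thurston measure on $\ML_0(\inte S)$ is ergodic under $\Map(S)$.
\item[(b)] (\cite[Theorem 1.1]{LM}, see also \cite{Ham}) Every locally finite $\Map(S)$-invariant ergodic measure on $\ML(S)$ is a multiple of $m^{[R,\Gamma]}$ for a complete pair $(R,\Gamma)$ in which $\Gamma$ is a weighted simple multi-curve.
\item[(c)] (\cite[Theorem 1.2]{LM}) A non-zero measured lamination without closed leaves has dense $\Map(S)$-orbit in $\ML_0(\inte S)$.
\end{itemize}
\end{thm}

Allowing boundary leaves in (b) costs nothing, because their weights are invariant functions and hence almost everywhere constant. Part (c) is needed only for orbit closures.

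\subsection{Main results}
Two geodesics of $\HH$ \emph{cross} if they meet in exactly one point. Our argument is built on one construction.

\begin{defi}[Crossing part]
For $c\in\Curr(S)$, let $\mathcal U(c)\subset\Geod$ be the open set of geodesics that cross some geodesic of $\supp c$. The \emph{crossing part} $c^\times$ is the restriction of $c$ to $\mathcal U(c)$.
\end{defi}

\begin{mainprop}[Decomposition of a current]\label{prop:A}
For every current $c$, the current $c^\times$ is a-laminational and has a hull $A$, and $c-c^\times$ is a measured lamination disjoint from $A$. A current $c$ is a-laminational if and only if $c=c^\times$. The map $c\mapsto c^\times$ is Borel and $\Map(S)$-equivariant.
\end{mainprop}

Separating the closed leaves of $c-c^\times$ from the others gives the \emph{standard decomposition} $c=\lambda+\Gamma+\alpha$ of \cite{EM}, with $\alpha=c^\times$. It is unique, since adding to an a-laminational $\alpha$ a measured lamination disjoint from its hull leaves the crossing part equal to $\alpha$.

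The following two theorems are due to Erlandsson--Mondello \cite{EM}. The second is our main goal, and its proof does not use the first.

\begin{maintheorem}[Orbit closures]\label{thm:B}
Let $c=\lambda+\Gamma+\alpha$ be a standard decomposition, let $C$ be the support of $\Gamma$ and $A$ the hull of $\alpha$. Let $R$ be the union of the components of $\inte S\setminus(C\cup\pa A)$ that meet $\lambda$, and put $Z=\ML_0(R)+\Gamma+\alpha$. Then $\overline{\Map(S)\cdot c}=\Map(S)\cdot Z$. The mapping classes that are trivial on $C\cup A$ form a finite-index subgroup of the stabilizer of $Z$.
\end{maintheorem}

\begin{maintheorem}[Classification of ergodic invariant measures]\label{thm:C}
The locally finite $\Map(S)$-invariant ergodic measures on $\Curr(S)$ are exactly the positive multiples of the measures $m^{[R,c]}$, where $(R,c)$ is a complete pair.
\end{maintheorem}

The proof of Theorem \ref{thm:C} has three ingredients.
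\begin{itemize}
\item By Poincar\'e recurrence, chains of crossing geodesics in $\supp c$ span a subsurface $A$.
\item The length of $c^\times$ bounds the length of each curve in $A$ or $\pa A$, uniformly along the orbit. So the orbit of $c^\times$ is closed, and an ergodic measure selects one such orbit.
\item Replacing $c^\times$ by $\pa A$ turns an ergodic measure on $\Curr(S)$ into one on $\ML(S)$.
\end{itemize}

\subsection{Relation with earlier work}
The proof in \cite{EM} establishes that a current of full hull is a lamination or is binding, and deduces a Borel partition of $\Curr(S)$ by topological types. It then shows that the binding locus is open and that the action on it is properly discontinuous. Finally it factors an ergodic measure over the components of a subsurface and treats each factor. We need none of these steps.

Burger--Iozzi--Parreau--Pozzetti \cite{BIPP1,BIPP2} independently obtained the decomposition of currents and the proper discontinuity, for more general surfaces. Proposition \ref{prop:A} is contained in their work and in \cite{EM}, and the idea of using the components of the graph of crossings and their convex hulls is taken from \cite{BIPP2}. We prove it directly, without quoting either structure theorem. Lemma \ref{lem:length} is a one-sided relative of the comparison estimates for binding currents in \cite{EM,BIPP2}; for closed curves, compare \cite{Sap}. The arguments of Sections \ref{sec:orbits} and \ref{sec:construction} follow \cite{LM,EM}. To our knowledge, the direct proof of Lemma \ref{lem:length} and the exchange argument of Section \ref{sec:classification} are new. We do not discuss the further results of \cite{EM} on homogeneous measures.

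\subsection{Outline of the paper}
Section \ref{sec:currents} collects standard facts, and Section \ref{sec:crossing} proves Proposition \ref{prop:A}. Section \ref{sec:action} contains the length estimate and Theorem \ref{thm:B}. The two directions of Theorem \ref{thm:C} occupy Sections \ref{sec:construction} and \ref{sec:classification}.

\section{The space $\Curr$ of geodesic currents}\label{sec:currents}

References for this section are \cite{Bon,ES,PH}.

\subsection{Length and intersection}
The space $\Curr(S)$ is metrizable and second countable. A current determines a finite measure on $T^1S$ that is invariant under the geodesic flow. Its total mass, suitably normalized, is a function $\ell$ on $\Curr(S)$ that extends the length of closed geodesics and is additive, continuous and proper. Thus a measure on $\Curr(S)$ is locally finite if and only if it is finite on every set $\{\ell\le L\}$.

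The crossing pairs form an open subset of $\Geod\times\Geod$, on which $\pi$ acts freely and properly discontinuously. The intersection number $\iota(c,c')$ is the $(c\times c')$-measure of a fundamental domain. Lifts of mapping classes act on $\Geod$ by homeomorphisms that preserve crossing, and $\iota$ is $\Map(S)$-invariant.

If $S$ is closed, there is a Liouville current $\Liou$ with $\ell=\iota(\cdot,\Liou)$. If $\pa S\ne\emptyset$, then $S$ sits in its double, which is closed. Currents on $S$ are then currents of the same length on the double, and mapping classes of $S$ extend to the double.

\subsection{Measured laminations}
A current is a measured lamination exactly when no two geodesics of its support cross. A measured lamination is a finite disjoint union of minimal components, and each closed leaf has positive weight. For a subsurface $R$, the set $\ML_0(R)$ is closed in $\Curr(S)$ and its Thurston measure is locally finite. Almost every $\lambda\in\ML_0(R)$ has no closed leaf and meets every component of $R$ that is not a pair of pants.

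\section{The crossing part of a current}\label{sec:crossing}

\subsection{Clusters}
Fix a current $c$. Consider the graph with vertex set $\supp c\cap\mathcal U(c)$ in which two geodesics are adjacent when they cross. We call its connected components \emph{clusters}. The group $\pi$ permutes the clusters. Each cluster is open in $\supp c$, because crossing is an open condition.

For a cluster $K$, let $\pi_K\subset\pi$ be its stabilizer, let $E_K\subset\pa\HH$ be the closure of the set of endpoints of its members, and let $H_K\subset\tilde S$ be the convex hull of $E_K$.

\begin{lemma}[Convex hull of a cluster]\label{lem:cluster}
Let $K$ be a cluster.
\begin{itemize}
\item[(a)] Every member of $K$ lies in $\inte H_K$. Every geodesic of $\HH$ that meets $\inte H_K$ crosses a member of $K$.
\item[(b)] If $K'\neq K$ is another cluster, then $\inte H_K\cap H_{K'}=\emptyset$.
\item[(c)] The set $E_K$ is the limit set of $\pi_K$.
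\end{itemize}
\end{lemma}

\begin{proof}
(a) A member of $K$ crosses another member, so it is a diagonal of an ideal quadrilateral in $H_K$. Now suppose that a geodesic $f$ meets $\inte H_K$ and crosses no member of $K$. Then $f\notin K$, and each member of $K$ lies in exactly one of the two closed half-planes bounded by $f$. Both half-planes occur, since $f$ meets $\inte H_K$. Members in different half-planes do not cross, and this contradicts the connectedness of $K$.

(b) By (a), each member of $K'$ lies in $\HH\setminus\inte H_K$, which is a disjoint union of closed half-planes. By connectedness, all of $K'$ lies in one of these half-planes, and then so does $H_{K'}$.

(c) The set $E_K$ is closed, $\pi_K$-invariant and has at least four points, so it contains the limit set. For the converse, apply Poincar\'e recurrence to the finite flow-invariant measure defined by $c$. It shows that $c$-almost every geodesic is recurrent in both directions. As $K$ is open in $\supp c$, such geodesics are dense in $K$. Let $k\in K$ be one of them, parametrized by arc length in either direction. There are $t_n\to+\infty$ and $g_n\in\pi$ with $g_n^{-1}\dot k(t_n)\to\dot k(0)$. Then $g_n^{-1}k\to k$ in $\supp c$, so for large $n$ we have $g_n^{-1}k\in K$ and hence $g_n\in\pi_K$. Since $g_nk(0)\to k(+\infty)$, this endpoint is in the limit set. The limit set is closed, so it contains $E_K$.
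\end{proof}

\subsection{The decomposition}

\begin{proof}[Proof of Proposition \ref{prop:A}]
By Lemma \ref{lem:cluster}(c), the quotient $H_K/\pi_K$ is the convex core of $\HH/\pi_K$. By Lemma \ref{lem:cluster}(b) its interior embeds in $S$, so it has finite area. A non-elementary Fuchsian group whose convex core has finite area is finitely generated \cite[Theorem 10.1.2]{Bea}. As $\pi$ has no elliptic or parabolic elements, $H_K/\pi_K$ is a compact surface with geodesic boundary, and its area is at least $2\pi$.

Clusters in different $\pi$-orbits give disjoint open subsets of $S$, so there are finitely many orbits. By Lemma \ref{lem:cluster}(b), no two boundary lines of the sets $H_K$ cross. Therefore the projection $A$ of $\bigcup_K\inte H_K$ is a subsurface. Lemma \ref{lem:cluster}(a) gives:
\begin{equation}\label{eq:bind}
\text{a geodesic that meets $A$ crosses a member of a cluster.}
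\end{equation}

The current $c-c^\times$ is supported on the closed set $\supp c\setminus\mathcal U(c)$, whose elements cross nothing in $\supp c$. So it is a measured lamination, and it misses $A$ by \eqref{eq:bind}.

The current $c^\times$ is the restriction of $c$ to the union of the clusters, and its support is the closure of that union. Hence its support in $S$ is a finite union of connected sets, each containing a crossing, and no component is a lamination. A closed geodesic with positive weight in $c^\times$ lifts to a member of a cluster, so it has positive intersection number with $c^\times$. Thus $c^\times$ is a-laminational.

Almost every geodesic of $c^\times$ lies in $A$. If a subsurface $B$ has the same property, then $\pa B$ crosses no geodesic of $\supp c^\times$, so it misses $A$ by \eqref{eq:bind}. Every component of $A$ meets $B$ and is therefore contained in $B$. So $A$ is the hull of $c^\times$.

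Suppose that $c\ne c^\times$, and take a minimal component of $c-c^\times$. If it is a closed geodesic $\gamma$, then $\gamma$ has positive weight and $\iota(\gamma,c)=0$. Otherwise it misses $A\cup\pa A$ and the other minimal components, so it is a connected component of the support of $c$ in $S$. In both cases $c$ is not a-laminational.

Equivariance is clear from the definition. For measurability, write the set of crossing pairs as a countable union of products $U_j\times V_j$ of open sets. Then $\mathcal U(c)$ is the union of those $U_j$ for which $c(V_j)>0$. For open $W\subset\Geod$ the function $c\mapsto c(W)$ is lower semicontinuous, so
\[
c^\times(W)=\sup_n\ c\Big(W\cap\bigcup_{j\le n,\ c(V_j)>0}U_j\Big)
\]
is a Borel function of $c$. Hence $c\mapsto c^\times$ is Borel.
\end{proof}

\section{The action of the mapping class group on $\Curr$}\label{sec:action}

\subsection{A length estimate}

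\begin{lemma}[A current controls its hull]\label{lem:length}
Let $\alpha$ be a-laminational with hull $A$, and let $\beta$ be a closed geodesic contained in $A$ or in $\pa A$. There is $M>0$ such that
\[
\ell(\varphi(\beta))\le M\,\ell(\varphi(\alpha))\qquad\text{for all }\varphi\in\Map(S).
\]
\end{lemma}

\begin{proof}
We work on the double of $S$ if $\pa S\neq\emptyset$, and on $S$ otherwise. It suffices to find $M$ with $\iota(\beta,\eta)\le M\,\iota(\alpha,\eta)$ for every current $\eta$ on this closed surface, since we can then take $\eta=\varphi^{-1}(\Liou)$.

By Proposition \ref{prop:A} we have $\alpha=\alpha^\times$. So some lift $\tilde\beta$ is the axis of a non-trivial element $g\in\pi_K$, for a cluster $K$ of $\alpha$. The endpoints of $\tilde\beta$ cut $\pa\HH$ into two open arcs. At least one of them, say $I$, meets $E_K$. Choose $z\in I$, and let $F$ be the compact set of geodesics with one endpoint in the closed subarc $[z,gz]$ of $I$ and the other in $\pa\HH\setminus I$. Every geodesic that crosses $\tilde\beta$ is moved into $F$ by a power of $g$. Hence
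\[
\iota(\beta,\eta)\le\eta(F).
\]

The set $E_K\cap I$ is non-empty and $g$-invariant, so it accumulates at both ends of $I$. Thus every $f\in F$ has points of $E_K$ on both sides, and so meets $\inte H_K$. By Lemma \ref{lem:cluster}(a), $f$ crosses some $k\in K\subset\supp\alpha$. Choose open neighbourhoods $U$ of $f$ and $V$ of $k$ such that $U\times V$ consists of crossing pairs and is disjoint from its other translates under the deck group. Then
\[
\alpha(V)>0\qquad\text{and}\qquad \alpha(V)\,\eta(U)\le\iota(\alpha,\eta)\quad\text{for all }\eta.
\]
Finitely many of these sets, say $U_1,\dots,U_r$, cover $F$. We can take $M=\sum_j\alpha(V_j)^{-1}$.
\end{proof}

\subsection{Orbits of currents}\label{sec:orbits}
Let $c=\Gamma+\alpha$, where $\alpha$ is a-laminational with hull $A$ and $\Gamma$ is a weighted simple multi-curve whose support $C$ misses $A$. Denote by $G_c$ the group of mapping classes that are \emph{trivial on $C\cup A$}, meaning that some representative is the identity on $C$ and on the complement in $A$ of a thin collar of $\pa A$.

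The group $G_c$ fixes $c$. Indeed, for each cluster $K$ of $\alpha$, such a representative has a lift that commutes with $\pi_K$ and hence fixes $E_K$ pointwise. Moreover $G_c$ preserves each curve of $C\cup\pa A$ with its orientation, and hence each of its sides. So it preserves every component of $\inte S\setminus(C\cup\pa A)$.

\begin{prop}[Finiteness]\label{prop:finite}
For every $L$, only finitely many cosets $\varphi G_c$ satisfy $\ell(\varphi(c))\le L$. In particular, the orbit of $c$ is closed.
\end{prop}

\begin{proof}
Let $\mathcal B$ consist of the curves of $C\cup\pa A$ together with, for each component of $A$ that is not a pair of pants, two simple closed geodesics that fill it. These curves cut $A$ into discs, annuli along $\pa A$, and pairs of pants. By the Alexander method \cite[Section 2.3]{FM}, the group $G_c$ has finite index in the group of mapping classes that fix each curve of $\mathcal B$.

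There is $M$ with $\ell(\varphi(\beta))\le M\,\ell(\varphi(c))$ for all $\beta\in\mathcal B$ and all $\varphi$. This is immediate for the curves of $C$, and it is Lemma \ref{lem:length} for the others. Only finitely many closed geodesics have length at most $ML$. So the tuple $(\varphi(\beta))_{\beta\in\mathcal B}$ takes finitely many values when $\ell(\varphi(c))\le L$, and each value accounts for finitely many cosets.
\end{proof}

\begin{cor}[Sums of translates]\label{cor:sum}
Let $\mu$ be a locally finite $G_c$-invariant measure concentrated on $c+\Curr(S)$. Then $\sum_{\varphi\in\Map(S)/G_c}\varphi_*\mu$ is locally finite and $\Map(S)$-invariant.
\end{cor}

\begin{proof}
Each term is locally finite, and $\varphi_*\mu$ gives no mass to $\{\ell\le L\}$ unless $\ell(\varphi(c))\le L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Put $G=G_{\Gamma+\alpha}$. The set $Z$ is closed and $G$-invariant, and $\ell\ge\ell(\varphi(\Gamma+\alpha))$ on $\varphi(Z)$. By Proposition \ref{prop:finite} the translates of $Z$ form a locally finite family, so $\Map(S)\cdot Z$ is closed. Applying Theorem \ref{thm:ML}(c) to each component of $R$, we see that the orbit of $c$ under the mapping classes supported in $R$ is dense in $Z$. This proves the first claim.

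The stabilizer of $Z$ contains $G$. It also fixes $\Gamma+\alpha$, which is the smallest element of $Z$ in the order on measures. By Proposition \ref{prop:finite}, $G$ has finite index in the stabilizer of $\Gamma+\alpha$.
\end{proof}

\section{Construction of invariant measures}\label{sec:construction}

\begin{prop}[Subsurface measures]\label{prop:examples}
If $(R,c)$ is a complete pair, then $m^{[R,c]}$ is locally finite, $\Map(S)$-invariant and ergodic.
\end{prop}

\begin{proof}
Invariance holds by construction. By completeness, $R$ is a union of components of $\inte S\setminus(C\cup\pa A)$, so $m^{(R,c)}$ is $G_c$-invariant. Then $m^{[R,c]}\le\sum_{\varphi\in\Map(S)/G_c}\varphi_*m^{(R,c)}$, and the right-hand side is locally finite by Corollary \ref{cor:sum}.

Let $E\subset\Curr(S)$ be an invariant Borel set. Mapping classes supported in $R$ fix $c$, so the set $\{\lambda\in\ML_0(R):\lambda+c\in E\}$ is invariant under the mapping class group of each component of $R$. By Theorem \ref{thm:ML}(a) and Fubini's theorem, it is null or conull. So $E$ or its complement is null for $m^{(R,c)}$, and therefore for all translates of $m^{(R,c)}$.
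\end{proof}

\section{Classification of invariant measures}\label{sec:classification}

\begin{proof}[Proof of Theorem \ref{thm:C}]
One direction is Proposition \ref{prop:examples}. For the other, let $m$ be a locally finite $\Map(S)$-invariant ergodic measure on $\Curr(S)$.

\smallskip
\emph{Step 1: the crossing part lies in one orbit.}
Let $(W_n)$ be a countable base for the topology of $\Curr(S)$. By Proposition \ref{prop:A}, each set $\{c: c^\times\in\Map(S)\cdot W_n\}$ is Borel and invariant, hence null or conull. So, for $c$ outside a null set, the orbits $\Map(S)\cdot c^\times$ all meet the same sets $W_n$, and therefore have the same closure. These orbits are closed by Proposition \ref{prop:finite}, so they coincide. Thus there is an a-laminational current $\alpha$ such that the translates of the Borel set
\[
X=\{c\in\Curr(S): c^\times=\alpha\}
\]
cover a conull set. In particular $m(X)>0$.

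\smallskip
\emph{Step 2: exchanging the crossing part for the boundary of its hull.}
For a current $c$, let $\Delta(c)$ be the multi-curve that gives weight $1$ to each curve in the frontier of the hull of $c^\times$. By Proposition \ref{prop:A}, the formula
\[
\Phi(c)=c-c^\times+\Delta(c)
\]
defines an equivariant map $\Phi:\Map(S)\cdot X\to\ML(S)$. It is Borel, being a translation on each of the countably many translates of $X$.

Let $A$ be the hull of $\alpha$ and put $\Delta=\Delta(\alpha)$. On $X$ the map $\Phi$ is translation by $\Delta-\alpha$, which changes lengths by a constant. So $\mu=\Phi_*(m|_X)$ is non-zero and locally finite. It is concentrated on the closed set
\[
Y=\Delta+\{\lambda\in\ML(S):\lambda\text{ is disjoint from }A\}.
\]

We claim that $\mu$ is $G_\Delta$-invariant. An element of $G_\Delta$ has a representative that is the identity on $\pa A$ and preserves each complementary component. It is therefore a product $\varphi_1\varphi_2$, where $\varphi_1$ is the identity outside $A$ and $\varphi_2$ is the identity on $A$. The factor $\varphi_1$ fixes every point of $Y$. The factor $\varphi_2$ fixes $\alpha$, so it preserves $m|_X$, and it commutes with $\Phi$. Both factors preserve $\mu$, as claimed.

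By Corollary \ref{cor:sum}, applied to the multi-curve $\Delta$,
\[
\nu=\sum_{\varphi\in\Map(S)/G_\Delta}\varphi_*\mu
\]
is a locally finite invariant measure on $\ML(S)$. It is also ergodic. Indeed, if $E\subset\ML(S)$ is an invariant Borel set, then $\Phi^{-1}(E)$ is invariant, so it or its complement is $m$-null. Hence $E$ or its complement is $\mu$-null, and then also $\nu$-null.

\smallskip
\emph{Step 3: exchanging back.}
By Theorem \ref{thm:ML}(b), $\nu$ is a multiple of $m^{[R,\Gamma]}$ for a complete pair $(R,\Gamma)$ with $\Gamma$ a weighted simple multi-curve. We delete from $R$ the components that are pairs of pants, which affects neither the measure nor completeness. Since $0\ne\mu\le\nu$, after replacing $(R,\Gamma)$ by a translate we may assume that $\mu$ and $m^{(R,\Gamma)}$ are not mutually singular.

In particular $m^{(R,\Gamma)}(Y)>0$. So there is $\lambda\in\ML_0(R)$, without closed leaves and meeting every component of $R$, such that $\lambda+\Gamma\in Y$. It follows that $\lambda$ and $\Gamma$ miss $A$, and that every curve of $\pa A$ has weight at least $1$ in $\Gamma$. Thus $\Gamma'=\Gamma-\Delta$ is a weighted simple multi-curve disjoint from $A$.

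Each component of $R$ misses $\Gamma$ and hence $\pa A$. It is not contained in $A$, because it meets $\lambda$, so it is disjoint from $A$. Furthermore
\[
\pa R\ \subset\ \pa S\cup\supp\Gamma\ =\ \pa S\cup\supp\Gamma'\cup\pa A .
\]
Therefore $(R,c)$ is a complete pair for $c=\Gamma'+\alpha$.

Translation by $\alpha-\Delta$ is a homeomorphism from $\Delta+\Curr(S)$ onto $\alpha+\Curr(S)$. It carries $\mu$ to $m|_X$ and $m^{(R,\Gamma)}$ to $m^{(R,c)}$. Hence $m$ and $m'=m^{[R,c]}$ are not mutually singular. Both are $\sigma$-finite, invariant and ergodic, the latter by Proposition \ref{prop:examples}. The density $\rho=dm/d(m+m')$ is invariant, and the set $\{0<\rho<1\}$ has positive measure for both $m$ and $m'$. By ergodicity this set is conull for both, and $\rho$ is almost everywhere constant on it. So $m$ is a positive multiple of $m^{[R,c]}$.
\end{proof}

\end{document}
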